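# Consecutive Collision Orbits of Every Winding Number in the Restricted Three Body Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the planar circular restricted three body problem has infinitely many geometrically distinct symmetric consecutive collision orbits for every mass ratio and every energy $c\ge-\mu^2$, where $\mu$ is the distance of the colliding primary from the centre of mass. There is no alternative involving a periodic collision orbit and no genericity assumption. We find one such orbit for every number of retrograde turns around the two primaries. On a half-line of energies containing $[0,\infty)$ we also find infinitely many orbits from one primary to the other. The proof minimizes the Maupertuis action over sets instead of paths. It shows that a transfer containing one turn to the right can be replaced by a free fall, and it builds the required transfers from an explicit escaping orbit.

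## 1 Introduction

A consecutive collision orbit is ejected from a primary and later falls into a primary again. Arbitrarily close to it there are collision-free orbits making two very low flybys, and such flybys are where a burn is most efficient. One would therefore like to know how many consecutive collision orbits exist at a given energy, and what they look like.

We call the primary at which the orbit starts *earth* and the other one *sun*. Their masses are $1-\mu$ and $\mu$. We allow every $\mu\in(0,1)$, so the earth may be the lighter or the heavier body. Their distance is $1$, so the earth is at distance $\mu$ from the centre of mass. As in [Ruc22], a point of the axis on the far side of the earth is a *lunar eclipse point*.

An orbit from a primary to a primary is called *exterior* if between its ends it does not meet the segment joining earth and sun. In particular it has no intermediate collision. An exterior orbit makes a well-defined number of clockwise (retrograde) half-turns around the segment.

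**Theorem A.** *Consider the planar circular restricted three body problem with any $\mu\in(0,1)$, at energy $c$.*

- *If $c\ge-\mu^2$, then for every $j\ge1$ there is a symmetric exterior orbit from the earth to the earth which makes $j$ full clockwise turns around both primaries. Its symmetry point is a lunar eclipse point if $j$ is even, and lies beyond the sun if $j$ is odd.*
- *If $c\ge-\min(\mu,1-\mu)^2$, then for every odd $k\ge 1$ there is an exterior orbit from the earth to the sun which makes $k$ clockwise half-turns.*

In particular, for all masses and all $c\ge0$, each primary is joined to each primary by infinitely many geometrically distinct orbits. For a light earth the first statement reaches down to almost $c=-1$.

Frauenfelder and Zhao [FZ19] proved that below the first critical energy there are infinitely many consecutive collision orbits *or* a periodic collision orbit. Ruck [Ruc22] obtained the same alternative for symmetric orbits of prescribed eclipse type. Kang and Ruck [KR24] extended it to energies slightly above the first critical value, and removed the periodic case for generic parameters. The alternative arises because Floer homology does not distinguish new chords from iterates of a periodic one.

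Unconditional results are known in perturbative regimes, for instance [LL88, GLS24]. The second of these gives orbits with arbitrarily large excursions for small mass ratio. There are also computer-assisted proofs for particular parameter values and branches [CKM22, AM24]. The related two-boost problem was solved in [CFMW24] for non-singular model systems in a rotating frame.

Theorem A is unconditional and holds for all masses on a whole half-line of energies. On these levels the flow is non-compact and both primaries are accessible. The theorem does not cover all energies: it says nothing below $-\mu^2$, and nothing about orbits whose symmetry point lies between the primaries.

The proof is variational. For $c<0$ the Maupertuis action is not a length, since large clockwise circles have negative action. Moreover, a minimizing path might pass through a primary, which is the periodic alternative once more. We deal with both problems by minimizing over the region between the path and the segment. The segment then acts as an obstacle which repels the minimizer, even at the two primaries. This gives our second result, which is stated precisely as Theorem 3.1.

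**Theorem B.** *Suppose that Hill's region is the whole plane. Consider an exterior transfer from a primary to a primary which is embedded in the universal cover of the complement of the segment. Suppose it consists of two orbits of energy $c$ joined by a turn to the right. Then there is an exterior orbit of energy $c$ with the same ends and the same number of half-turns. It can be chosen symmetric if the transfer is symmetric.*

The tools behind Theorem B are classical. Minimization between concave boundary curves goes back to Whittaker and Birkhoff, see [Bir17]. Minimizing over regions to find closed magnetic geodesics is Taimanov's idea [Tai92], recast in terms of currents in [CMP04]. Our barrier argument is a simple form of the maximum principle in [SW89].

In Section 2 we regularize both collisions at once. In Section 3 we prove Theorem B. In Section 4 we construct one ejection orbit which escapes to infinity, and in Section 5 we combine the two to prove Theorem A.

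## 2 The Restricted Three Body Problem and its Thiele–Burrau Regularization

Write $m=1-\mu$ and $q=x+iy$. The earth is at $e=\mu$ and the sun is at $s=-m$. Put
$$r=|q|,\qquad r_e=|q-e|,\qquad r_s=|q-s|,\qquad U=\frac m{r_e}+\frac\mu{r_s},\qquad \Omega=\frac{r^2}2+U .$$
In the rotating frame the Hamiltonian is
$$H=\tfrac12|p|^2-L-U,\qquad L=xp_y-yp_x .$$
The orbits with $H=c$ are the solutions of
$$\ddot q+2i\dot q=\nabla\Omega,\qquad |\dot q|^2=2(c+\Omega). \tag{1}$$
If $q(t)$ is a solution, so is $\overline{q(-t)}$. An orbit is *symmetric* if these two agree after a shift of time. It then crosses the axis perpendicularly at its *symmetry point*.

Since $mr_e^2+\mu r_s^2=r^2+\mu m$, Jensen's inequality gives
$$U\ge (r^2+\mu m)^{-1/2}. \tag{2}$$
Hence $\Omega\ge\frac32-\frac12\mu m>1$. So for the energies in Theorem A we have $c+\Omega>0$ everywhere, that is, Hill's region is the whole plane. We assume this from now on.

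We use the Thiele–Burrau map (see [Sze67])
$$q=\Phi(\zeta)=\mu-\tfrac12+\tfrac12\cos\zeta,\qquad \zeta=\nu+i\lambda .$$
In these coordinates
$$r_e=\tfrac12(\cosh\lambda-\cos\nu),\quad r_s=\tfrac12(\cosh\lambda+\cos\nu),\quad y=-\tfrac12\sinh\lambda\sin\nu,\quad |\Phi'|^2=r_er_s .$$
The real axis is mapped onto the segment $[s,e]$. Even multiples of $\pi$ go to the earth and odd multiples go to the sun. The half-plane $\{\lambda>0\}$ is the universal cover of $\mathbb C\setminus[s,e]$, and increasing $\nu$ means turning clockwise. The half-line $\{\nu=j\pi,\ \lambda>0\}$ is mapped to the part of the axis beyond the earth for even $j$, and beyond the sun for odd $j$.

Define functions $w,B$ on the $\zeta$-plane by
$$w^2=2r_er_s(c+\Omega)=r_er_s(2c+r^2)+2mr_s+2\mu r_e,\qquad B=2r_er_s .$$
Both are smooth, and $w>0$. We have $B\ge0$, with equality exactly on $\pi\mathbb Z$. Both are even in $\lambda$ and invariant under the reflections $\sigma_j(\nu,\lambda)=(2j\pi-\nu,\lambda)$.

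For an oriented curve in the $\zeta$-plane, let $n$ be the unit normal pointing to its left. Let $\kappa$ be its curvature, counted positively when the curve bends to the right. We call
$$\delta=w\kappa+\partial_nw-B$$
the *defect* of the curve, and we call a curve with $\delta=0$ a *solution*.

**Lemma 2.1.** *Away from $\pi\mathbb Z$, the map $\Phi$ identifies solutions with orbits of energy $c$, up to parametrization.*

*Proof.* Let $V=\sqrt{2(c+\Omega)}$. For a curve in the $q$-plane traversed with speed $V$, the tangential component of (1) holds automatically. The normal component reads $V\kappa+\partial_nV-2=0$, with $\kappa$ and $n$ taken in the $q$-plane. Under the conformal map $\Phi$, this curvature equals $|\Phi'|^{-1}(\kappa+\partial_n\log|\Phi'|)$ in terms of the $\zeta$-plane, and $V=w/|\Phi'|$. So the left hand side equals $\delta/|\Phi'|^2$. ∎

The equation $\delta=0$ is a smooth ordinary differential equation for the position and the unit tangent, on the whole $\zeta$-plane. Physical time is recovered from $dt=r_er_s|d\zeta|/w$. The solutions starting at $\zeta=0$ are the orbits ejected from the earth. Since $q-e=-\zeta^2/4+O(\zeta^4)$, such an orbit leaves the earth asymptotically radially, in the direction $\beta=2\arg\zeta'(0)-\pi$.

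Applying $\sigma_j$ to a curve and reversing its orientation preserves the defect. Since $\Phi\circ\sigma_j=\overline\Phi$, this is the symmetry of (1) mentioned above.

**Definition 2.2.** An *exterior arc of winding $k\ge1$* is a piecewise smooth embedded arc from $0$ to $k\pi$ whose interior lies in $\{\lambda>0\}$. It is *symmetric* if $k=2j$ and it is invariant under $\sigma_j$.

An exterior arc of winding $k$ which is a solution projects to an exterior orbit with $k$ clockwise half-turns.

## 3 Barriers and Minimizing Sets

**Theorem 3.1.** *Let $\Gamma$ be an exterior arc of winding $k$ which is transverse to the real axis at both ends. Assume that $\Gamma$ consists of two solutions which meet transversally, and that $\Gamma$ turns to the right at the corner. Then there is an exterior arc of winding $k$ which is a solution. If $\Gamma$ is symmetric, this arc can be chosen symmetric.*

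We first make $\Gamma$ a strict barrier. Replace its first piece by the curve with $\delta=\varepsilon>0$ that has the same initial point and tangent. Replace its second piece by the curve with $\delta=\varepsilon$ that has the same final point and tangent. For small $\varepsilon$ these curves, slightly prolonged, are $C^1$-close to the old ones. So they again form an exterior arc with one transverse right turn, and this arc is symmetric if $\Gamma$ was. From now on we assume
$$\delta>0\quad\text{on both pieces of }\Gamma .$$

Let $D$ be the closed disc bounded by $\Gamma$ and $[0,k\pi]$. It lies to the right of $\Gamma$. Because the corner is a right turn, near the corner $D$ lies to the right of each of the two prolonged pieces.

We use the standard theory of sets of finite perimeter, see [Mag12, Chapters 12, 15, 16]. We write $\partial^*F$ for the reduced boundary of a set $F$. Fix an open rectangle $O\supset D$, which we take $\sigma_j$-invariant in the symmetric case. Call a set $F$ *admissible* if it has finite perimeter in $O$ and
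$$\{\lambda<0\}\subset F\subset\{\lambda<0\}\cup D .$$
For such a set put
$$J(F)=\int_{O\cap\partial^*F}w\,d\mathcal H^1-\int_{O\cap F}B .$$
If $F$ is the region below an exterior arc, then up to an additive constant $J(F)$ is the Maupertuis action of that arc.

On $O$ the function $w$ is bounded below by a positive constant and $B$ is bounded. By compactness and lower semicontinuity, $J$ therefore has an admissible minimizer $F$.

In the symmetric case $\sigma_jF$ is a minimizer too. We have
$$J(F\cup\sigma_jF)+J(F\cap\sigma_jF)\le J(F)+J(\sigma_jF),$$
so $F\cup\sigma_jF$ is a minimizer. In this case we may therefore assume $\sigma_jF=F$.

The next lemma says that the boundary of $F$ stays away from $\partial D$, except at $0$ and $k\pi$. Its second part is what excludes intermediate collisions.

**Lemma 3.2.** *Up to null sets, the minimizer $F$ satisfies the following.*

1. *$F$ misses a neighbourhood of every point of $\Gamma\setminus\{0,k\pi\}$.*
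2. *$F$ contains a neighbourhood of every point of the open interval $(0,k\pi)$.*

*Proof.* Let $(u,v)$ be positively oriented Euclidean coordinates. For a smooth function $h(u)$ put
$$n_h=\frac{(-h',1)}{\sqrt{1+h'^2}},\qquad \delta_h=\operatorname{div}(wn_h)-B .$$
We regard these as a vector field and a function in the plane. On the graph of $h$, oriented by increasing $u$, the function $\delta_h$ is the defect.

(1) Near the given point, write the piece of $\Gamma$ containing it as a graph $v=h(u)$, prolonging the piece if the point is the corner. Locally $F\subset\{v\le h\}$ and $\delta_h>0$. Let $\chi\ge0$ be a bump function which is positive exactly on a small interval around the point. Put
$$h_1=h-\varepsilon\chi,\qquad W=\{h_1<v\le h\} .$$
For small $\varepsilon$ we have $\delta_{h_1}>0$ on $W$, and $F\setminus W$ is admissible.

Let $C$ be the graph of $h_1$ over $\{\chi>0\}$. These graphs are disjoint for different $\varepsilon$, so we can arrange $\mathcal H^1(C\cap\partial^*F)=0$. Let $F^{(1)}$ be the set of points at which $F$ has density one. The divergence theorem on $F\cap W$ gives
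$$\int_{F\cap W}\operatorname{div}(wn_{h_1})\le\int_{\partial^*F\cap W}w\,d\mathcal H^1-\int_{C\cap F^{(1)}}w\,d\mathcal H^1 .$$
The right hand side is the weighted perimeter saved by removing $W$ from $F$. Therefore
$$0\ge J(F)-J(F\setminus W)\ge\int_{F\cap W}\delta_{h_1} .$$
Hence $F\cap W$ is a null set.

(2) Let $\nu_0\in(0,k\pi)$, and take $(u,v)=(\nu,\lambda)$. Choose a bump function $\chi\ge0$ which is positive exactly on a small interval around $\nu_0$. We require that its support contains no multiple of $\pi$ other than possibly $\nu_0$, and that
$$\chi(\nu_0)=1,\qquad\chi'(\nu_0)=0,\qquad\chi''(\nu_0)=K .$$
Put $h=\varepsilon\chi$ and $W=\{0\le\lambda<h(\nu)\}$. For small $\varepsilon$ we have $W\subset D$.

Since $w$ is even in $\lambda$, there is a constant $C_0$, independent of $\chi$, with $|\partial_\lambda w|\le C_0\lambda$ on $D$. So on $W$
$$\delta_h\le\varepsilon\big(-w\chi''-\chi'\,\partial_\nu w+C_0\chi\big)+O(\varepsilon^2)-B .$$
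Choose $K$ so large that the bracket is negative at $(\nu_0,0)$. Since $B\ge0$, we then have $\delta_h<0$ on the part of $W$ over a fixed neighbourhood of $\nu_0$, for all small $\varepsilon$. On the rest of $W$ the function $B$ is bounded below by a positive constant. So $\delta_h<0$ on all of $W$ for small $\varepsilon$.

Now choose $\varepsilon$ as in (1), so that the graph of $h$ over $\{\chi>0\}$ meets $\partial^*F$ in a set of length zero. The divergence theorem on $W\setminus F$ gives, in the same way,
$$0\ge J(F)-J(F\cup W)\ge-\int_{W\setminus F}\delta_h .$$
Hence $W\setminus F$ is a null set. ∎

For regularity in the interior we use the planar case of a theorem of Tamanini [Tam82, Tam84]. Let $P$ denote the Euclidean perimeter, and let $F$ have locally finite perimeter in an open subset of the plane. Suppose that, locally uniformly,
$$P(F;\Delta_\rho)\le P(F';\Delta_\rho)+C\rho^{3/2}$$
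for all small discs $\Delta_\rho$ of radius $\rho$ and all $F'$ which agree with $F$ outside a compact subset of $\Delta_\rho$. Then, after changing $F$ by a null set, $\partial F$ is a one-dimensional $C^1$ submanifold of the open set, with $F$ locally on one side of it.

**Lemma 3.3.** *After changing $F$ by a null set, $\Sigma=\partial F\cap\operatorname{int}D$ is a smooth one-dimensional submanifold of finite length which is closed in $\operatorname{int}D$. If it is oriented so that $F$ lies to its right, every component is a solution.*

*Proof.* Let $\Delta_\rho$ be a small disc in $\operatorname{int}D$. Comparing $F$ with $F\setminus\Delta_\rho$ gives $P(F;\Delta_\rho)\le C\rho$. On $\Delta_\rho$ the function $w$ varies by $O(\rho)$, and the integral of $B$ is $O(\rho^2)$. So minimality gives $P(F;\Delta_\rho)\le P(F';\Delta_\rho)+C\rho^2$ for every $F'$ as above, and Tamanini's theorem applies.

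Locally $F=\{v<h(u)\}$, where the $C^1$ function $h$ minimizes
$$\int\Big(w(u,h)\sqrt{1+h'^2}-\int^{h}B(u,v)\,dv\Big)du .$$
The integrand is smooth and has positive second derivative in $h'$. So $h$ is smooth, and its Euler–Lagrange equation is $\delta=0$. The length of $\Sigma$ is finite because $J(F)$ is finite. ∎

*Proof of Theorem 3.1.* A non-compact component of $\Sigma$ is closed in $\operatorname{int}D$ and has finite length. So it has two endpoints on $\partial D$. By Lemma 3.2 each of them is $0$ or $k\pi$. Since the component solves a smooth differential equation, it extends smoothly to its endpoints.

Take an arc through $\operatorname{int}D$ from a point of $(0,k\pi)$ to a point of $\Gamma\setminus\{0,k\pi\}$, transverse to $\Sigma$. By Lemma 3.2 it starts in $F$, ends outside $F$, and meets $\Sigma$ in finitely many points. So its intersection number with $\Sigma$ is $1$, where leaving $F$ counts positively.

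Closed components of $\Sigma$ contribute $0$ to this number, and so do components with both ends at the same point. Components running from $k\pi$ to $0$ contribute $-1$. Hence some component $\gamma$ runs from $0$ to $k\pi$. Together with its endpoints, it is an exterior arc and a solution.

In the symmetric case $\sigma_j\gamma$ is also a component of $\Sigma$. The arc $\gamma$ meets the line $\nu=j\pi$, which $\sigma_j$ fixes pointwise. So $\gamma$ and $\sigma_j\gamma$ have a common point and therefore coincide. ∎

## 4 An Escaping Orbit

To apply Theorem 3.1 for all $k$, we need an ejection orbit which never returns to the segment. Write $q=re^{-i\varphi}$, so that $\varphi$ is the clockwise polar angle.

**Proposition 4.1.** *Let $c\ge-\mu^2$. There is an orbit of energy $c$, ejected from the earth in a direction $\beta\in(0,\frac\pi4)$, with the following properties.*

1. *It reaches the point $q=1$. Until then $r_e$ increases strictly, $x>\mu$ and $r<1$.*
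2. *From then on $\dot r>0$ and $\dot\varphi>0$, and both $r$ and $\varphi$ tend to infinity.*

The energy in the inertial frame is $c+L$. The idea is to choose the ejection so that $L$ exceeds $\mu^2$ by a definite amount at $q=1$. We then check that the torque of the primaries cannot use up this surplus.

*Proof.* **Step 1: near the earth.** Write $q-e=\rho e^{i\theta}$ and $\ell=\rho^2(\dot\theta+1)$. From (1) we get
$$\dot\ell=-\mu\rho\sin\theta\,(1-r_s^{-3}), \tag{3}$$
$$\dot\rho^2=\frac{2m}\rho+2c+\mu^2+2\mu\Big(\rho\cos\theta+\frac1{r_s}\Big)-\rho^2(\dot\theta^2-1). \tag{4}$$

Consider the orbit ejected in a direction $\beta\in[0,\frac\pi4]$. At ejection $\theta\to\beta$, $\dot\rho\to\infty$ and $\ell\to0$, so (3) gives $\ell=o(\rho^2)$. Therefore the conditions
$$\dot\rho>0,\qquad|\theta|\le\tfrac\pi3,\qquad|\ell|\le\tfrac13\mu\rho^2 \tag{5}$$
hold for small times. We claim that they hold until $\rho=m$.

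As long as (5) holds and $\rho\le m$, we have $-\frac43\le\dot\theta\le-\frac23$ and $\rho^2(\dot\theta^2-1)\le\frac79\mu$. We also have $2c+\mu^2\ge-\mu$ and
$$\rho\cos\theta+\frac1{r_s}\ge\frac\rho2+\frac1{1+\rho}\ge\sqrt2-\frac12>\frac9{10}.$$
Since $-1+\frac95-\frac79>0$, equation (4) gives
$$\dot\rho^2\ge\frac{2m}\rho\ge2 . \tag{6}$$
So the elapsed time is at most $\frac{\sqrt2}3m$, and $\theta$ has decreased by at most $\frac{4\sqrt2}9<\frac\pi4$. In particular $|\theta|\le\frac\pi4$ and $r_s\ge1$. Now (3) and (6) give $|d\ell/d\rho|\le\frac12\mu\rho$, and hence $|\ell|\le\frac14\mu\rho^2$. All three conditions in (5) have been strictly improved, which proves the claim.

The value of $\theta$ at $\rho=m$ depends continuously on $\beta$. It is negative for $\beta=0$ and positive for $\beta=\frac\pi4$. Choose $\beta$ so that it is zero. This orbit reaches $q=e+m=1$ and has property 1.

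Before it reaches $q=1$ we have $\theta>0$, so $\ell\le0$ by (3). Put $\tau=\rho/m$. By (6),
$$\theta\le\tfrac{4\sqrt2}9\,m\,(1-\tau^{3/2}) .$$
Using (3) and (6) once more, at $q=1$ we find
$$|\ell|\le\int_0^m\frac{\mu\rho\,\theta}{\dot\rho}\,d\rho\le\frac49\mu m^3\int_0^1\tau^{3/2}(1-\tau^{3/2})\,d\tau=\frac{\mu m^3}{15}.$$
At this point $\dot r=\dot\rho>0$ and $L=1+\dot y=1+m\dot\theta=\mu+\ell/m$. Since $\mu=\mu^2+\mu m$, the value $L_0$ of $L$ at $q=1$ satisfies
$$\mu^2+\tfrac{14}{15}\mu m\le L_0\le\mu . \tag{7}$$

**Step 2: the radial speed.** From now on we use
$$\tfrac12\dot r^2=c+L-\frac{L^2}{2r^2}+U,\qquad\dot\varphi=1-\frac L{r^2},\qquad\dot L=-\mu m\,y\,(r_e^{-3}-r_s^{-3}), \tag{8}$$
starting at $r=1$, $\varphi=0$. We will show that
$$\mu^2<L<r^2 \tag{9}$$
holds forever. By (7) it holds initially.

The function $L-L^2/(2r^2)$ is increasing in $L$ for $L\le r^2$. So as long as (9) holds and $r\ge1$, the assumption $c\ge-\mu^2$ and (2) give
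$$\dot r^2\ge\frac2{\sqrt{r^2+\mu m}}-\frac{\mu^4}{r^2}\ge\frac{2-\mu m-\mu^4}r\ge\frac1r . \tag{10}$$
In particular $r$ keeps increasing. Dividing $\dot\varphi$ by $\dot r$ gives
$$0<\frac{d\varphi}{dr}\le\Big(1-\frac{\mu^2}{r^2}\Big)\sqrt r\le\min\big(\sqrt r,\,2(r-\mu)\big),$$
and hence
$$0\le\varphi\le\tfrac23(r^{3/2}-1),\qquad\varphi\le(r-\mu)^2. \tag{11}$$

**Step 3: the range $1\le r\le2$.** Here $\varphi<1.22$ by (11), so $y\le0$. We also have $x\ge\frac12$. This is clear if $\varphi\le\frac\pi3$. Otherwise (11) forces $r>1.8$, and $\cos1.22>\frac13$.

Thus $r_e\le r_s$, and (8) gives $\dot L\ge0$. On the other hand $|y|\le r\varphi$ and $r_e\ge r-\mu\ge m$, so by (11)
$$\dot L\le\frac{\mu m\,r\varphi}{(r-\mu)^3}\le\frac{\mu m\,r}{r-\mu}\le r .$$
With (10) this gives $0\le dL/dr\le r^{3/2}<2r$. So $L$ does not decrease and $r^2-L$ increases. Hence (9) holds up to $r=2$. There the value $L_2$ of $L$ satisfies
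$$L_0\le L_2\le1+\tfrac25(2^{5/2}-1)<3 . \tag{12}$$

**Step 4: the range $r\ge2$.** Put $S=\sinh\lambda$. Then
$$4\,\big|q-\mu+\tfrac12\big|^2=S^2+\cos^2\nu,\qquad \big|q-\mu+\tfrac12\big|\ge r-\tfrac12 ,$$
and so $S^2\ge4r(r-1)\ge8$. The formulas of Section 2 give
$$|y|\,\big|r_e^{-3}-r_s^{-3}\big|=\frac{8S\,|\sin\nu\cos\nu|\,(3\cosh^2\lambda+\cos^2\nu)}{(\cosh^2\lambda-\cos^2\nu)^3}\le\frac{4(3S^2+4)}{S^5}\le\frac{14}{S^3}.$$
As long as (9) holds, (8) and (10) therefore imply
$$|L-L_2|\le\frac74\,\mu m\int_2^\infty\frac{dr}{r(r-1)^{3/2}}=\frac72\Big(1-\frac\pi4\Big)\mu m<0.76\,\mu m .$$
Together with (7), (12) and $\mu m\le\frac14$ this gives
$$\mu^2+\tfrac16\mu m<L<3.2 .$$
So (9) never fails. Now (10) shows that $r\to\infty$. By (8) we have $\dot\varphi>0$ throughout, and $\dot\varphi\ge\frac15$ for $r\ge2$. This proves property 2. ∎

## 5 Existence of Consecutive Collision Orbits

*Proof of Theorem A.* Let $c\ge-\mu^2$. The orbit of Proposition 4.1 is embedded and does not return to the segment. Lift it to a solution $\Gamma_+$ which starts at $\zeta=0$ and enters $\{\lambda>0\}$. Its initial direction is $\arg\zeta'(0)=\frac\pi2+\frac\beta2$, so it is transverse to the real axis.

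The part of $\Gamma_+$ with $r<1$ lies in $\{|\nu|<\frac\pi2\}$, because $x>\mu$ there. On the part of the half-plane where $r\ge1$ we use the coordinates $(r,\varphi)$, with $\varphi$ lifted so that $\varphi=j\pi$ on the line $\nu=j\pi$. There $\Gamma_+$ is a graph $\varphi=f(r)$ with
$$f(1)=0,\qquad f'>0,\qquad f\to\infty .$$

Next we construct a solution $\Gamma_-$ ending at $k\pi$.

- If $k=2j$, let $\Gamma_-$ be $\sigma_j\Gamma_+$ with its orientation reversed.
- If $k$ is odd and also $c\ge-(1-\mu)^2$, note that the rotation $q\mapsto-q$ interchanges the roles of the primaries. So Proposition 4.1 gives an escaping orbit ejected from the sun. Lift it so that it starts at $k\pi$, apply $\sigma_k$, and reverse the orientation. Call the result $\Gamma_-$.

In both cases $\Gamma_-$ is transverse to the real axis at $k\pi$, and its part with $r<1$ lies in $\{|\nu-k\pi|<\frac\pi2\}$. Its part with $r\ge1$ is a graph $\varphi=k\pi-g(r)$, where $g$ has the same properties as $f$.

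It follows that $\Gamma_+$ and $\Gamma_-$ meet in exactly one point, given by $f(r)+g(r)=k\pi$. At this point both curves move clockwise. The curve $\Gamma_+$ has $\dot r>0$, and $\Gamma_-$ has $\dot r<0$. So they are transverse, and passing from $\Gamma_+$ to $\Gamma_-$ is a turn to the right.

Follow $\Gamma_+$ to this point and then follow $\Gamma_-$. The resulting exterior arc of winding $k$ satisfies the assumptions of Theorem 3.1, and it is symmetric if $k$ is even. Theorem 3.1 and Lemma 2.1 give an exterior orbit of energy $c$ with $k$ clockwise half-turns.

For odd $k$ this orbit ends at the sun. For $k=2j$ it ends at the earth and is symmetric. Its symmetry point then lies on the image of the half-line $\nu=j\pi$. This image is beyond the earth for even $j$ and beyond the sun for odd $j$. ∎

**Remark 5.1.** The orbits of Theorem A have no intermediate collisions, and different ones make different numbers of half-turns. So they are geometrically distinct. A periodic orbit contains only finitely many arcs between successive collisions. So these orbits cannot all lie on finitely many periodic collision orbits.

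**Remark 5.2.** The initial conditions leading to a collision form an immersed surface in the three-dimensional regularized energy level, and so have measure zero. By continuous dependence, every orbit of Theorem A is a limit of collision-free orbits of the same energy. These pass arbitrarily close to the earth, make the prescribed turns, and then pass arbitrarily close to the earth or the sun.

**Remark 5.3.** Apart from ensuring that Hill's region is the whole plane, the bound $c\ge-\mu^2$ is used only in Proposition 4.1. We do not claim that it is sharp. Theorem 3.1 holds at every energy above the largest critical value $-\frac32+\frac12\mu(1-\mu)$. At any such energy, one escaping orbit with the properties in Proposition 4.1 yields the whole infinite family of symmetric orbits.
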